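\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title[The exact threshold in inverse semiclassical scattering]
{The Exact Threshold for Inverse Semiclassical Scattering at Fixed Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_1,S_2$ be the semiclassical scattering matrices of two smooth
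compactly supported potentials on $\R^n$ at a fixed energy. Nicoleau
proved that $\liminf_{h\to0}\|S_1-S_2\|<2$ forces the potentials to
agree, if $n\ge3$, the energy exceeds both potentials, and both satisfy
a virial condition. We show that $\|S_1-S_2\|\le2-h^{2-\eps}$ along a
sequence is enough, and that this is the exact range of admissible
margins. Our theorem also covers energies below the maximum, where it
recovers the potential in the classically allowed region. For $n\ge3$
it requires convexity for one potential only. In the plane it requires
only non-trapping, and examples show that neither non-trapping nor
compact support can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

We study how much of a potential can be read from its semiclassical
scattering matrix at a single energy $\lambda>0$. Consider
\[
H=-\frac{h^2}{2}\Delta+V,\qquad H_0=-\frac{h^2}{2}\Delta,\qquad 0<h\le1,
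\]
on $L^2(\R^n)$, $n\ge2$. Potentials are real and smooth, and they are
compactly supported except in Section~\ref{sec:conformal}. We write
$R^\pm=(H-\lambda\mp i0)^{-1}$, and $R_0^\pm$ when $V=0$. With
$\mathcal F_h$ the unitary semiclassical Fourier transform, set
\[
F_0(E)f(\omega)=(2E)^{(n-2)/4}(\mathcal F_hf)(\sqrt{2E}\,\omega),
\qquad F_0=F_0(\lambda).
\]
The scattering matrix is the unitary operator on $L^2(\Sph)$ given by
\[
S(h)=I-2\pi i\,F_0(V-VR^+V)F_0^*.
\]

A \emph{trajectory} is a solution of $\ddot x=-\nabla V(x)$ with
$\frac12|\dot x|^2+V(x)=\lambda$. The energy is \emph{non-trapping} if
every trajectory tends to infinity as $t\to\pm\infty$. We identify
$T^*\Sph$ with the space of oriented lines. The \emph{scattering map}
$\kappa$ sends the incoming line of a trajectory to its outgoing line.
It is a smooth injective symplectic map, defined on the open set of
lines whose trajectory escapes. An index $j=1,2$ refers to the
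potential $V_j$.

At a non-trapping energy, $(\lambda-V_1)_+=(\lambda-V_2)_+$ implies
$\|S_1-S_2\|=O(h^\infty)$. This is a result of Nicoleau, recalled in
\cite[Section~1]{N}, and the inverse problem asks for its converse.
Alexandrova \cite{A} proved uniqueness when the Jacobi metric
$2(\lambda-V)\,dx^2$ is simple. Recently Nicoleau
\cite[Theorem~1.1]{N} proved that $V_1=V_2$ if $n\ge3$,
\begin{equation}\label{eq:virial}
\lambda>\sup V_j,\qquad 2(\lambda-V_j)-x\cdot\nabla V_j>0,\qquad j=1,2,
\end{equation}
and $\liminf_{h\to0}\|S_1-S_2\|<2$. By unitarity the constant $2$
cannot be raised. This leaves open how close to $2$ the norm may come,
and which of the other hypotheses are needed.

We make one of the following assumptions, on $V_1$ alone.
\begin{enumerate}[(A)]
\item $n=2$, and $\lambda$ is non-trapping for $V_1$.
\item $n\ge3$, and there is $f\in C^\infty(\R^n)$ such that
\[
\nabla^2f(x)(\xi,\xi)-\nabla f(x)\cdot\nabla V_1(x)>0
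\quad\text{whenever}\quad \tfrac12|\xi|^2+V_1(x)=\lambda .
\]
\end{enumerate}
Condition (B) says that $f$ is strictly convex along trajectories, so
it implies non-trapping. For $f=|x|^2/2$ it is the virial inequality on
the set $\{V_1\le\lambda\}$.

\begin{theorem}\label{thm:main}
Let $V_1,V_2\in C_c^\infty(\R^n)$ and $\lambda>0$, and assume
\textup{(A)} or \textup{(B)}. Let $0<\eps<2$ and
\[
\mathcal H=\bigl\{h\in(0,1]:\ \|S_1(h)-S_2(h)\|\le2-h^{2-\eps}\bigr\}.
\]
Suppose that one of the following holds:
\begin{enumerate}[\rm(i)]
\item $\lambda$ is non-trapping for $V_2$, and $\mathcal H$ accumulates at $0$;
\item the measure of $\mathcal H\cap(0,t)$ is not $O(t^\infty)$ as $t\to0$.
\end{enumerate}
Then $V_1=V_2$ on $\{V_1<\lambda\}$.
\end{theorem}

Case (i) contains \cite[Theorem~1.1]{N}. Case (ii) makes no dynamical
assumption on $V_2$, and applies for instance when
$\limsup_{h\to0}\|S_1-S_2\|<2$.

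\begin{corollary}\label{cor:dichotomy}
Assume \textup{(A)} or \textup{(B)}, and let $\lambda$ be non-trapping
for $V_2$. Then
\[
\|S_1(h)-S_2(h)\|=
\begin{cases}
O(h^\infty)&\text{if }(\lambda-V_1)_+=(\lambda-V_2)_+,\\
2-O(h^{2-\eps})\ \text{ for every }\eps>0&\text{otherwise.}
\end{cases}
\]
\end{corollary}

In the plane this gives the converse of the direct result for all
compactly supported potentials, at all non-trapping energies. Our
second theorem shows that neither the exponent $2$ nor the loss of
$\eps$ can be improved.

\begin{theorem}\label{thm:threshold}
Let $n\ge2$, $\lambda>0$ and $m:(0,1]\to(0,2)$. The following are
equivalent.
\begin{enumerate}[\rm(a)]
\item For some $\eps>0$, one has $m(h)\ge h^{2-\eps}$ for all small $h$.
\item If $V_1,V_2\in C_c^\infty(\R^n)$ satisfy \eqref{eq:virial} and
$\|S_1(h)-S_2(h)\|\le2-m(h)$ along a sequence $h\to0$, then $V_1=V_2$.
\end{enumerate}
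If \textup{(a)} fails, then \textup{(b)} fails with $V_1=0$ and a radial
$V_2$ which is arbitrarily small in $C^\infty$.
\end{theorem}

The last result shows that the hypotheses made in the plane are needed.

\begin{theorem}\label{thm:examples}
Let $\lambda>0$.
\begin{enumerate}[\rm(a)]
\item For every $n\ge2$ there are distinct trapping potentials
$V_1,V_2\in C_c^\infty(\R^n)$, with $\sup V_j<\lambda$, such that
$\|S_1-S_2\|=O(h^\infty)$ as $h\to0$ in a set of density one.
\item Let $n=2$ and $k\ge2$. There are $V_1\in C_c^\infty(\R^2)$ and a
potential $V_2$ without compact support, satisfying
$|\partial^\alpha V_2|\le C_\alpha\langle x\rangle^{-k-1-|\alpha|}$, such
that $\lambda$ is non-trapping for both and $\|S_1-S_2\|=O(h^\infty)$.
\end{enumerate}
\end{theorem}

In particular, by (b), the converse of the direct result is false for
short-range potentials in the plane.

We now describe the method. Set $U_h=S_1(h)^{-1}S_2(h)$. The norm
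$\|S_1-S_2\|$ is close to $2$ exactly when $U_h$ has spectrum close to
$-1$. In \cite{N}, such spectrum is produced from long orbit segments of
$\kappa_1^{-1}\circ\kappa_2$. We work instead at a point where this map
agrees with the identity to infinite order, but not on a neighborhood.
There $U_h$ quantizes a symbol of the form $e^{ia/h}$, with $a$ flat. On
a well chosen ball of radius $h^\delta$, the phase $a/h$ runs through a
full period and has bounded rescaled derivatives. Its level sets carry
quasimodes, so the spectrum of $U_h$ meets every arc of length
$h^{1-\eps}$. By comparison, Gell-Redman, Hassell and Zelditch
\cite{GHZ} proved equidistribution of the eigenvalues of $S(h)$ on arcs
of fixed length, under a hypothesis on the periodic points of $\kappa$;
see also \cite{DGHH} for radial potentials.

The passage to the potential rests on local boundary rigidity at a
strictly convex point. This is due to Stefanov, Uhlmann and Vasy
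\cite{SUV} for $n\ge3$. For $n=2$ it is proved in a recent preprint of
Stefanov \cite{S}, which we use only under (A). Both papers also contain
global theorems, and in \cite{SUV} convexity is already required of one
metric only. For $n=2$ and non-trapping potentials with
$\sup V_j<\lambda$, uniqueness under $\liminf\|S_1-S_2\|<2$ follows at
once from \cite[Proposition~2.1]{N} and \cite{S}. When
$\lambda\le\sup V_1$, the Jacobi metric degenerates, and neither these
global theorems nor the convex functions of \cite{BGL} are available.
In the plane we replace them by totally convex sets, in the sense of
Cheeger and Gromoll \cite{CG}.

Two points are not settled here. For $n\ge3$ we do not remove the
convexity assumption on $V_1$; in these dimensions even a simple metric
need not admit a convex foliation \cite{Am,L}. We also do not know
whether a mere sequence of values of $h$ suffices when $V_2$ is trapping.

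Section~\ref{sec:compact} contains the proofs of Theorem~\ref{thm:main}
and Corollary~\ref{cor:dichotomy}. Theorem~\ref{thm:threshold} is proved
in Section~\ref{sec:radial}, and Theorem~\ref{thm:examples} in
Section~\ref{sec:examples}.

\section{Compactly supported potentials}\label{sec:compact}

Fix an open ball $B$, centered at the origin, which contains the
supports of the potentials. We use the standard calculus of
semiclassical pseudodifferential and Fourier integral operators
\cite{R,Z}. The notation $\Op_h$ stands for the left quantization.

\subsection{Polynomial bounds}

Set $F^\pm=F_0(I-VR^\pm)$. The resolvent identity and the formula
$R_0^+-R_0^-=2\pi iF_0^*F_0$ give the usual relations \cite{Y}, valid on
Schwartz functions:
\begin{equation}\label{eq:F}
SF^-=F^+,\qquad F^\pm-F_0=-F^\pm VR_0^\pm,\qquad
F^\pm e^{-it(H-\lambda)/h}=F^\pm .
\end{equation}
For $\phi\in L^2(\Sph)$, the function $u=(F^-)^*\phi$ solves
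$(H-\lambda)u=0$, and
\begin{equation}\label{eq:LS}
u=F_0^*\phi-R_0^+Vu,\qquad (I-S)\phi=2\pi iF_0Vu .
\end{equation}

We call $\mathcal T\subset(0,1]$ \emph{tame} for $V$ if
$\|F^\pm\mathbf 1_B\|=O(h^{-C})$ on $\mathcal T$ for some $C$. The two
signs are equivalent, since $S$ is unitary. At a non-trapping energy,
Robert and Tamura \cite{RT} proved that
\begin{equation}\label{eq:RT}
\|\langle x\rangle^{-s}R^\pm\langle x\rangle^{-s}\|=O(h^{-1}),\qquad s>1/2,
\end{equation}
also for smooth short-range potentials. Hence $(0,1]$ is then tame. In
general most values of $h$ are tame. This phenomenon was established by
Lafontaine, Spence and Wunsch \cite{LSW} for the Helmholtz equation, and
we prove the version that we need.

\begin{lemma}\label{lem:tame}
Let $H_D$ be the Dirichlet realization of $H$ in a concentric open ball
$B'\supset\overline B$. For $N>n+1$, the set
$\mathcal T_N=\{h:\dist(\lambda,\spec H_D)\ge h^N\}$ is tame, and
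$(0,t)\setminus\mathcal T_N$ has measure $O(t^{N-n-1})$.
\end{lemma}

\begin{proof}
Let $\|\phi\|=1$, $u=(F^-)^*\phi$ and $g=Vu$. By \eqref{eq:LS},
$\|F_0g\|\le1$. Hence $(R_0^+-R_0^-)g=O(h^{-n})$ in $L^2_{\rm loc}$.

Let $A\subset B'\setminus\overline B$ be a closed concentric annulus.
Off the diagonal, the kernel of $R_0^\pm$ is
$e^{\pm i\sqrt{2\lambda}|x-x'|/h}$ times a symbol. Moreover
$x\cdot(x-x')\ge c>0$ for $x$ near $A$ and $x'\in B$. So near $A$, and up
to $O(h^\infty)\|g\|$, the functions $R_0^\pm g$ are microlocalized in
two disjoint compact sets, contained in $\{\pm x\cdot\xi>0\}$. Applying
a pseudodifferential cutoff which separates them to $(R_0^+-R_0^-)g$, we
obtain
\[
\|u\|_{L^2(A)}\le Ch^{-n}+O(h^\infty)\|u\|_{L^2(B)} .
\]
Take $\zeta\in C_c^\infty(B')$, equal to $1$ on $B$, with $d\zeta$
supported in the interior of $A$. For $h\in\mathcal T_N$,
\[
\|u\|_{L^2(B)}\le h^{-N}\|[H,\zeta]u\|\le Ch^{-N}\|u\|_{L^2(A)} .
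\]
These two estimates show that $\mathcal T_N$ is tame.

Let $E_k(h)$ be the eigenvalues of $H_D$. By the min-max principle and
Poincar\'e's inequality, $E_k(h')-E_k(h)\ge ct(h'-h)$ for
$t\le h\le h'\le2t$. So each $k$ excludes a subset of $[t,2t]$ of measure
$O(t^{N-1})$. Only the $O(t^{-n})$ indices with $E_k(t)\le\lambda+1$
contribute. Summing over dyadic intervals finishes the proof.
\end{proof}

\subsection{Recovery of the scattering map}

A family $f$, polynomially bounded in $L^2$, is \emph{localized} in a
compact subset of phase space if $f-\Op_h(\zeta)f=O(h^\infty)$ in
$\mathcal S$ for every $\zeta\in C_c^\infty$ equal to $1$ near that set.
Put $d=n-1$. Near a point $\rho_0\in T^*\Sph$, we use the canonical
coordinates $z=(y,\eta)\in\R^{2d}$ given by a volume preserving chart of
the sphere.

The next lemma is a local form of Alexandrova's theorem \cite{A} that
$S(h)$ quantizes $\kappa$. We include a proof because we need it on the
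diagonal, together with the modulus of the symbol. The reduction to the
propagator is close to that of Ingremeau \cite{I}.

\begin{lemma}\label{lem:local}
Let $\mathcal T$ be tame for $V_1$ and $V_2$. Suppose that $\kappa_1$ and
$\kappa_2$ are defined at $\rho_0$ and agree there to infinite order.
Then $\kappa_1^{-1}\circ\kappa_2$ has near $\rho_0$ a generating function
$y\cdot\eta+a(y,\eta)$, where $a$ vanishes to infinite order at $\rho_0$.
For every small ball $D$ centered at $\rho_0$, there is a bounded family
$\sigma_h\in C_c^\infty(D)$ such that
\begin{equation}\label{eq:modulus}
|\sigma_h|^2=\det(I+\partial_y\partial_\eta a)+O(h)\quad\text{near }\rho_0,
\end{equation}
and, for $h\in\mathcal T$ and $\phi$ localized at $\rho_0$,
\begin{equation}\label{eq:local}
U_h\phi=\Op_h(e^{ia/h}\sigma_h)\phi+O(h^\infty)\quad\text{in }L^2 .
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: Reduction to the propagators.}
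Call $(x,\xi)$, with $\xi\neq0$, \emph{incoming} if
$x+t\xi\notin\overline B$ for $t\le0$, and \emph{outgoing} if this holds
for $t\ge0$. Recall that
\[
R_0^\pm=\pm\frac ih\int_0^\infty e^{\mp it(H_0-\lambda)/h}\,dt .
\]
If $f$ is localized in the incoming region, non-stationary phase gives
$V_jR_0^-f=O(h^\infty)$. By \eqref{eq:F} and tameness,
$F_j^-f=F_0f+O(h^\infty)$. The same holds for $F_j^+$ in the outgoing
region. Therefore, if $f$ is localized in the incoming region and
$e^{-iTH_j/h}f$ in the outgoing region, \eqref{eq:F} yields
\begin{equation}\label{eq:Sprop}
S_jF_0f=F_0e^{-iT(H_j-\lambda)/h}f+O(h^\infty).
\end{equation}

Let $\varphi_j^t$ be the Hamiltonian flows. Choose a point $z_-$ of
energy $\lambda$ far in the past on the line $\rho_0$, and then $T$
large. The point $\varphi_2^T(z_-)$ is outgoing. Since
$\kappa_1(\rho_0)=\kappa_2(\rho_0)$, the map
$\chi=\varphi_1^{-T}\circ\varphi_2^T$ sends $z_-$ to an incoming point on
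the same line. Set $W=e^{iTH_1/h}e^{-iTH_2/h}$, and let $f$ be localized
near $z_-$. By Egorov's theorem, we may apply \eqref{eq:Sprop} to $f$
with $j=2$, and to $Wf$ with $j=1$. The right-hand sides coincide, so
\begin{equation}\label{eq:UW}
U_hF_0f=F_0Wf+O(h^\infty).
\end{equation}

\step{Step 2: Restriction to the energy $\lambda$.}
The unitary map $f\mapsto F_0(E)f(\omega)$ is a Fourier transform
followed by a change of variables. It quantizes a change to canonical
coordinates $(E,y;\tau,\eta)$, in which $E=|\xi|^2/2$, the free flow is a
translation in $\tau$, and $(y,\eta)$ labels the lines. Let $\tau_-$ be
the $\tau$-coordinate of $z_-$.

Near $z_-$, the map $\chi$ preserves $E$. For $E=\lambda$ it acts on
$(y,\eta)$ by $\kappa_1^{-1}\circ\kappa_2$, whose differential at
$\rho_0$ is the identity. Hence $\chi$ has a generating function
$E\tau+y\cdot\eta+\tilde a$, and $\tilde a=\tilde a(E,y,\eta)$ is
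independent of $\tau$ because $E$ is preserved. The function
$a=\tilde a(\lambda,\cdot)-\tilde a(\lambda,\rho_0)$ has the stated
properties.

Now $W$ is a unitary Fourier integral operator associated with $\chi$.
In the variables $(E,y)$, it therefore acts on functions localized near
$z_-$ as $\Op_h(e^{i\tilde a/h}\tilde\sigma_h)$, up to $O(h^\infty)$ in
$\mathcal S$, with $\tilde\sigma_h$ bounded in $C_c^\infty$. By
unitarity, near the base point, $|\tilde\sigma_h|^2$ equals the
determinant of the mixed Hessian of the generating function up to $O(h)$.
This determinant is $\det(I+\partial_y\partial_\eta\tilde a)$.

Apply \eqref{eq:UW} to $f(E,y)=\zeta(E)e^{i\tau_-(E-\lambda)/h}\phi(y)$,
where $\zeta=1$ near $\lambda$ and $\zeta$ has small support. Then
$F_0f=\phi$. Stationary phase in $\tau$ and in the energy variable gives
\eqref{eq:local}, with
$\sigma_h=e^{i\tilde a(\lambda,\rho_0)/h}\tilde\sigma_h(\lambda,y,\tau_-,\eta)$.
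Since $\phi$ is localized at $\rho_0$ and $\nabla a(\rho_0)=0$, we may cut
$\sigma_h$ off to $D$.
\end{proof}

The main analytic step is the following.

\begin{proposition}\label{prop:gap}
Under the assumptions of Lemma~\ref{lem:local}, suppose that $\kappa_1$
and $\kappa_2$ do not coincide on any neighborhood of $\rho_0$. Then, for
every $\delta\in(0,1/2)$,
\[
\max_{\theta\in\R}\ \dist(e^{i\theta},\spec U_h)=O(h^{1-2\delta}),
\qquad h\in\mathcal T,\quad h\to0 .
\]
\end{proposition}

\begin{proof}
Let $\theta=\theta_h$ realize the maximum. Take $D$ so small that
$\|\nabla^2a\|\le1/10$ on $D$. With a constant $L\ge1$ to be chosen, set
\[
r=h^\delta,\qquad \hbar=h/r^2,\qquad \gamma=Lh/r .
\]
We shall construct a quasimode for $e^{i\theta}$ with error $O(\hbar)$.

\step{Step 1: Choice of a small ball.}
The gradient $\nabla a$ vanishes at $\rho_0$, but on no neighborhood of
it. So for small $h$ there is a point $z_h=(y_h,\eta_h)$ nearest to
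$\rho_0$ at which $|\nabla a|=\gamma$, and $z_h\to\rho_0$. Since $a$ is
flat, $|z_h-\rho_0|\ge r$ for small $h$. Define
\[
A_h(Z)=\frac{a(z_h+rZ)-a(z_h)}{r\gamma},\qquad |Z|\le1 .
\]
Then $|\nabla A_h(0)|=1$. By the choice of $z_h$, we have
$|\nabla A_h|\le1$ on some ball of radius $1/2$ inside the unit ball. For
$|\alpha|\ge1/\delta$,
\[
|\partial^\alpha A_h|\le C_\alpha r^{|\alpha|}/(Lh)\le C_\alpha .
\]
Thus $\nabla A_h$ is within $O(1)$ of its Taylor polynomial of a fixed
degree. This polynomial is bounded on a ball of radius $1/2$, so its
coefficients are bounded. It follows that all derivatives of $A_h$ are
bounded on the unit ball, with bounds independent of $L$.

Consequently there is $c\in(0,1/8)$, independent of $L$, such that the
derivative of $A_h$ in the direction $\nabla A_h(0)$ is at least $1/2$ for
$|Z|\le c$. We fix $L=10/c$.

\step{Step 2: A quasimode at the new scale.}
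Write $Z=(Y,\Xi)$ and $u_h(Z)=(e^{ia/h}\sigma_h)(z_h+rZ)$. For $|Z|\le1$
we have $\nabla^2a(z_h+rZ)=O(\gamma/r)=O(\hbar)$. By \eqref{eq:modulus},
\[
u_h=(1+O(\hbar))\,e^{i\vartheta_h}\quad\text{for }|Z|\le1,
\]
where $\vartheta_h$ is real and all derivatives of $\vartheta_h-LA_h$ of
positive order are $O(r)$. In particular $u_h$ is bounded in $C^\infty$
on the unit ball. Along a diameter of $\{|Z|\le c\}$, the phase
$\vartheta_h$ increases by at least $Lc-o(1)>2\pi$. After changing
$\theta$ by a multiple of $2\pi$, we find $Z_h=(Y_h,\Xi_h)$ with
\[
|Z_h|\le c,\qquad \vartheta_h(Z_h)=\theta,\qquad |\nabla\vartheta_h(Z_h)|\ge2 .
\]

Let $\zeta\in C_c^\infty(\R^d)$ be supported in the ball of radius $2/3$
and equal to $1$ on the ball of radius $1/2$. The symbol
$u_h^\flat=\zeta(Y)\zeta(\Xi)u_h$ is bounded in $C_c^\infty$.

Suppose first that $|\partial_\Xi\vartheta_h(Z_h)|\ge1$. The method of
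characteristics solves
\[
\vartheta_h(Y,\nabla\varphi(Y))=\theta,\qquad \nabla\varphi(Y_h)=\Xi_h,
\]
on a ball of fixed radius about $Y_h$, with $\varphi$ real and bounded in
$C^\infty$. Take $\psi=\alpha(Y-Y_h)e^{i\varphi/\hbar}$, where $\alpha$ is
a fixed smooth function with small support and $\|\alpha\|=1$. Since
$\Op_\hbar(u_h^\flat)\psi=u_h^\flat(Y,\nabla\varphi)\psi+O(\hbar)$, we get
\begin{equation}\label{eq:quasi}
\|\Op_\hbar(u_h^\flat)\psi-e^{i\theta}\psi\|=O(\hbar).
\end{equation}
In the other case $|\partial_Y\vartheta_h(Z_h)|\ge1$. We then do the same
after conjugation by $\mathcal F_\hbar$, which exchanges the roles of $Y$
and $\Xi$ up to an error $O(\hbar)$. In both cases, after a harmless
cutoff, $\psi$ is normalized, is supported in $|Y|\le1/4$, is localized in
$|Z|\le1/4$ with respect to $\hbar$, and satisfies \eqref{eq:quasi}.

\step{Step 3: Removal of the cutoffs.}
We have
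\[
u_h-u_h^\flat=(1-\zeta(\Xi))u_h+(1-\zeta(Y))\zeta(\Xi)u_h .
\]
The first term contributes $O(h^\infty)$ when applied to $\psi$. Indeed,
$u_h$ is bounded and supported in $|Z|\le C/r$, while
$\mathcal F_\hbar\psi$ is $O(h^\infty)$ in $L^1(|\Xi|\ge1/2)$.

The second term gives an oscillatory integral with parameter $\hbar$ and
phase
\[
(Y-Y')\cdot\Xi+r^{-2}a(z_h+rZ),\qquad
|Y|\ge\tfrac12,\quad |Y'|\le\tfrac14,\quad |\Xi|\le\tfrac23 .
\]
Here $|Y-Y'|\ge|Y|/2$ and
$r^{-1}|\nabla a(z_h+rZ)|\le\gamma/r+|Z|/10\le o(1)+7|Y|/30$. So the
$\Xi$-gradient of the phase has length at least $|Y|/4$. Its higher
$\Xi$-derivatives are bounded, and so are the $\Xi$-derivatives of the
amplitude. Integration by parts shows that this term also contributes
$O(h^\infty)$.

Thus \eqref{eq:quasi} holds with $u_h$ in place of $u_h^\flat$. The
unitary change
\[
\psi\longmapsto\phi(y)=r^{-d/2}e^{i\eta_h\cdot y/h}\,\psi\bigl((y-y_h)/r\bigr)
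\]
intertwines $\Op_\hbar(u_h)$ with $\Op_h(e^{ia/h}\sigma_h)$, and $\phi$ is
localized at $\rho_0$. By \eqref{eq:local},
$\|U_h\phi-e^{i\theta}\phi\|=O(\hbar)$. Since $U_h$ is unitary, the
proposition follows.
\end{proof}

For $|\mu|=1$ we have $|\mu-1|^2=4-|\mu+1|^2$. As
$\|S_1-S_2\|=\|I-U_h\|$, the conclusion of Proposition~\ref{prop:gap}
implies
\begin{equation}\label{eq:norm}
\|S_1(h)-S_2(h)\|=2-O(h^{2-4\delta}),\qquad h\in\mathcal T .
\end{equation}
We also obtain the following sharpening of \cite[Proposition~2.1]{N},
with no convexity assumption.

\begin{corollary}
Let $n\ge2$, let $\lambda$ be non-trapping for $V_1$ and $V_2$, and
suppose that $\kappa_1\ne\kappa_2$. For every $\eps>0$ and all small $h$,
the spectrum of $U_h$ meets every arc of the unit circle of length
$h^{1-\eps}$.
\end{corollary}

\begin{proof}
The set where $\kappa_1$ and $\kappa_2$ agree to infinite order is
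closed. It contains the lines which miss $\overline B$, and it is not the
whole of the connected manifold $T^*\Sph$. Apply
Proposition~\ref{prop:gap} at one of its boundary points.
\end{proof}

\subsection{From the scattering map to the potential}

Put $\Omega=\{V_1<\lambda\}$ and $g_j=2(\lambda-V_j)\,dx^2$. In this
subsection, trajectories are those of $V_1$ unless we say otherwise. In
$\Omega$ they are the reparametrized geodesics of $g_1$. A trajectory
leaves $\Omega$ only at the instants when its velocity vanishes, and it is
symmetric in time about such an instant. Two such instants would make it
periodic. So by non-trapping, \emph{a trajectory meets
$\R^n\setminus\Omega$ at most once}.

We use the following result.

\begin{theorem}[\cite{SUV}, Theorem~1.1, for $n\ge3$; \cite{S} for $n=2$]
\label{thm:cited}
Let $M\subset\R^n$ be a compact domain with smooth boundary, and let
$g_1,g_2$ be smooth metrics on $M$ conformal to $dx^2$. Suppose that
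$\partial M$ is strictly convex at $p$ for both metrics, and that their
boundary distance functions agree near $(p,p)$. Then $g_1=g_2$ near $p$.
\end{theorem}

For $n=2$, the theorem of \cite{S} concerns arbitrary metrics. It
provides an isometry near $p$ which fixes the boundary pointwise. In our
case this isometry is holomorphic and equals the identity on an arc, so
it is the identity.

Call a smooth function $\Phi$ on an open subset of $\Omega$
\emph{quasiconvex} if, along trajectories, $\dot\Phi=0$ implies
$\ddot\Phi>0$. This does not depend on the parametrization. Where
$d\Phi\ne0$, it means that the sublevel sets of $\Phi$ have strictly convex
boundary for $g_1$.

\begin{lemma}\label{lem:contact}
Assume \textup{(A)} or \textup{(B)}. Let $K\subset B$ be a compact set
without isolated points which meets $\Omega$. Then there are
$p\in K\cap\Omega$ and a quasiconvex function $\Phi$ near $p$, with
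$d\Phi(p)\ne0$, such that:
\begin{enumerate}[\rm(1)]
\item $\Phi\le\Phi(p)$ on $K$ near $p$;
\item every trajectory with $x(0)=p$ and $d\Phi(p)\dot x(0)=0$ lies in
$\Omega\setminus K$ for $t\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof under \textup{(B)}]
Let $w=\lambda-V_1$, so that $\ddot x=\nabla w$ and $|\dot x|^2=2w$. Along
trajectories in $\Omega\cap\overline B$,
\[
\ddot f\ge c>0,\qquad |\dot f|\le C\sqrt w,\qquad
\dot w^2\le2w|\nabla w|^2,\qquad \ddot w\ge|\nabla w|^2-Cw .
\]
The last two bounds give
\[
\frac{d^2}{dt^2}\sqrt w\ge-C,\qquad
\frac{d^2}{dt^2}\log w\ge-C-\frac{\dot w^2}{w^2}.
\]
Set $\Phi=f+\alpha\sqrt w+\alpha^3\log w$, with $0<\alpha<1$. If
$\dot\Phi=0$, then $\alpha|\dot w|/(2\sqrt w)\le|\dot f|$, so
$|\dot w|/w\le C/\alpha$. Hence $\ddot\Phi\ge c-C\alpha$ at such points,
and $\Phi$ is quasiconvex on $\Omega\cap B$ for small $\alpha$.

Since $\Phi\to-\infty$ at $\partial\Omega$, it attains its maximum over
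$K\cap\Omega$ at some point $p$. If $d\Phi(p)=0$, quasiconvexity would make
$p$ a strict local minimum of $\Phi$, and so an isolated point of $K$.
Thus $d\Phi(p)\neq0$.

Along a trajectory as in (2), every critical point of $\Phi$ is a strict
local minimum. So $\Phi$ increases strictly with $|t|$ as long as the
trajectory stays in $\Omega\cap B$. The trajectory therefore leaves $B$
before it can reach $K$ or $\partial\Omega$, and it does not return.
\end{proof}

\begin{proof}[Proof under \textup{(A)}]
Call a set \emph{totally convex} if it contains every arc of a trajectory
whose endpoints it contains. The ball $\overline B$ is totally convex, and
the property is stable under intersection. Let $\mathcal C$ be the
smallest closed totally convex set containing
$K\cup(\R^2\setminus\Omega)$. Geodesics below are those of $g_1$.

\step{Step 1: An extreme point.}
We claim that some $e\in\mathcal C\cap\Omega$ is \emph{extreme}, meaning
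that it is not an interior point of any geodesic segment contained in
$\mathcal C$.

Start a trajectory in $K\cap\Omega$, and follow it in a time direction in
which it stays in $\Omega$. It escapes, so its last point $q$ in
$\mathcal C$ belongs to $\partial\mathcal C\cap\Omega$. Suppose that $q$
is not extreme. Take a geodesic $\gamma$ with $\gamma(0)=q$ and
$\gamma([-s,s])\subset\mathcal C$, where $s>0$ is small. Orient it so that
it stays in $\Omega$ in the future, and let $e$ be its last point in
$\mathcal C$.

If $e$ were not extreme, some geodesic segment $\Gamma\subset\mathcal C$
would cross $\gamma$ transversally at $e$. Since the dimension is two, all
geodesics leaving $\gamma(-s)$ in directions close to $\dot\gamma(-s)$
would cross $\Gamma$ near $e$. By total convexity they would lie in
$\mathcal C$ until then. But these geodesics fill a neighborhood of $q$,
which contradicts $q\in\partial\mathcal C$. So $e$ is extreme.

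\step{Step 2: A quasiconvex function.}
Let $D\subset\Omega$ be the closed geodesic disc with center $e$ and small
radius $\varrho$. Consider the compact set
\[
A=\{v\in T_e\R^2:\ |v|_{g_1}=\varrho,\ \exp_ev\in\mathcal C\}.
\]
For $v\in A$, the segment from $e$ to $\exp_ev$ lies in $\mathcal C$.
Hence $A$ contains no two opposite vectors. Nor can $0$ be interior to a
triangle with vertices $v_1,v_2,v_3\in A$. Otherwise, for small $s>0$, the
short geodesic from $\exp_e(sv_2)$ to $\exp_e(sv_3)$ would pass through a
point $\exp_e(-tv_1)$ with $t>0$ small. This point would belong to
$\mathcal C$, and $e$ would not be extreme.

By Carath\'eodory's theorem, $0$ is not in the convex hull of $A$. So there
is a unit vector $v_0$ with $g_1(v,v_0)<0$ for all $v\in A$. Take Fermi
coordinates $(x_1,x_2)$ along the geodesic $x_2\mapsto\exp_e(x_2v_0)$. The
curves $x_2=\text{const}$ are then unit speed geodesics, and $x_2<0$ on
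$\mathcal C\cap\partial D$. Since $\Gamma_{11}^k=0$, unit speed geodesics
in $D$ satisfy
\[
|\ddot x_1|+|\ddot x_2|\le C|\dot x_2|,
\]
with $C$ independent of $v_0$ and $\varrho$.

Set $\Phi=x_2+\alpha x_1^2$, with $0<\alpha<1$. Where $\dot\Phi=0$ we have
$|\dot x_2|\le C\alpha\varrho$. For small $\varrho$ this gives
$\dot x_1^2\ge1/2$ and $\ddot\Phi\ge\alpha(1-C\varrho)>0$. So $\Phi$ is
quasiconvex on $D$ for every such $\alpha$. We fix $\alpha$ so small that
$\Phi<0$ on $\mathcal C\cap\partial D$.

\step{Step 3: Cutting off a cap.}
Let $\Phi_*=\max_{\mathcal C\cap D}\Phi\ge\Phi(e)=0$. For $\ell<\Phi_*$
close to $\Phi_*$, the closure of the cap
$\mathcal C\cap D\cap\{\Phi>\ell\}$ lies in the interior of $D$. Removing
this cap from $\mathcal C$ leaves a closed set, which is still totally
convex. Indeed, an arc with endpoints in the remaining set lies in
$\mathcal C$, and if it entered the cap, $\Phi$ would have a local maximum
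along it.

By minimality of $\mathcal C$, the cap meets $K$. Letting $\ell\to\Phi_*$,
we find $p\in K$, in the interior of $D$, with $\Phi(p)=\Phi_*$. This gives
(1). A trajectory as in (2) satisfies $\Phi>\Phi_*$ for small $t\ne0$, so
it leaves $\mathcal C$ at once in both time directions. By total convexity
it never returns to $\mathcal C$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is a set $\mathcal T\subset\mathcal H$ which is tame for both
potentials and accumulates at $0$. In case (i) we take $\mathcal H$
itself. In case (ii) we intersect $\mathcal H$ with the set $\mathcal T_N$
of Lemma~\ref{lem:tame} for $V_2$, with $N$ large.

Suppose that $K=\operatorname{supp}(V_1-V_2)$ meets $\Omega$, and take $p$
and $\Phi$ from Lemma~\ref{lem:contact}. By (1), $V_1-V_2$ vanishes to
infinite order on $\{\Phi=\Phi(p)\}$ near $p$. By (2), it vanishes to
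infinite order along every trajectory tangent to this hypersurface at $p$.
Such a trajectory is therefore also a trajectory of $V_2$, and
$\kappa_1,\kappa_2$ agree to infinite order at its incoming line. Since
\eqref{eq:norm} with $4\delta<\eps$ contradicts
$\mathcal T\subset\mathcal H$, Proposition~\ref{prop:gap} shows that
\begin{equation}\label{eq:kappa}
\kappa_1=\kappa_2\quad\text{near the incoming lines of all these tangent trajectories.}
\end{equation}

Let $M\subset\{\Phi\le\Phi(p)\}$ be a small compact domain with smooth
boundary, which coincides with this sublevel set near $p$. We take it so
small that $V_1,V_2<\lambda$ on $M$, and that the tangent trajectories meet
$M$ only at $t=0$. The boundary of $M$ is strictly convex at $p$ for both
$g_1$ and $g_2$.

Let $x\in\partial M$ be close to $p$, and let $v$ be an inward direction at
$x$ which is nearly tangent. The $g_j$-geodesic from $(x,v)$ leaves $M$
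after a short time, at some $(x_j,v_j)$. Consider the half-trajectory of
$V_1$ which ends at $(x,v)$, and those which start at $(x_1,v_1)$ and
$(x_2,v_2)$. They avoid $K\cup M$ except at their endpoints. For short
times this follows from quasiconvexity, and for the remaining times from
(2) and continuous dependence on initial data. So they are also
half-trajectories of $V_2$.

Let $\rho$ be the incoming line of the first one. Then $\kappa_j(\rho)$ is
the outgoing line of the half-trajectory from $(x_j,v_j)$. By
\eqref{eq:kappa}, $(x_1,v_1)$ and $(x_2,v_2)$ lie on the same trajectory of
$V_1$. Each is its last point in $M$, so they coincide.

We conclude with the classical argument of Michel \cite{M}. If $x\ne x'$
are boundary points near $p$, the short geodesics of $g_1$ and $g_2$
joining them have the same terminal direction. By the first variation
formula, the two boundary distance functions have the same differential in
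$x'$. Both vanish for $x'=x$, so they agree near $(p,p)$.
Theorem~\ref{thm:cited} gives $V_1=V_2$ in $M$ near $p$. Together with (1),
this contradicts $p\in K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Every point of $\Omega_2=\{V_2<\lambda\}$ is joined to infinity within
$\Omega_2$ by a trajectory of $V_2$, so $\Omega_2$ is connected. If
$V_1=V_2$ on $\Omega$, then $\Omega$ is open and closed in $\Omega_2$, and
hence $(\lambda-V_1)_+=(\lambda-V_2)_+$. The second case of the corollary
thus follows from Theorem~\ref{thm:main}.

The first case is the direct result quoted in the introduction. We recall
a proof, valid for all $n\ge2$. The resolvent identity gives
\[
S_1-S_2=-2\pi i\,F_1^+(V_1-V_2)(F_2^-)^* .
\]
As $\lambda$ is a regular value of $V_2$ and $V_1=V_2$ on $\Omega_2$, we
have $V_1-V_2=O(h^\infty)$ on $\{V_2\le\lambda+h^{1/2}\}$. On the
complement, $(F_2^-)^*\phi$ is $O(h^\infty)\|\phi\|$ in $L^2$, by Agmon's
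estimate and \eqref{eq:RT}. The claim follows.
\end{proof}

\section{Radial potentials and optimality of the threshold}\label{sec:radial}

The implication (a)$\Rightarrow$(b) of Theorem~\ref{thm:threshold} follows
from Theorem~\ref{thm:main}. We now prove the converse. Replacing $(V,h)$
by $(V/2\lambda,h/\sqrt{2\lambda})$, we assume that $\lambda=1/2$.

\subsection{Review of phase shifts}

Let $V$ be radial. For $l=0,1,\dots$, set
\[
\nu=l+\frac{n-2}2,\qquad b=h\nu,\qquad r=|x|=e^s,\qquad q(s)=r^2(1-2V).
\]
If $Y_l$ is a spherical harmonic of degree $l$, then
$r^{-(n-2)/2}w(s)Y_l$ solves $(H-\frac12)u=0$ exactly when
\[
h^2w''+(q-b^2)w=0 .
\]
Let $w$ be the regular solution, which behaves like a positive multiple of
$e^{\nu s}$ at $-\infty$. We normalize it by
\[
w=r^{-1/2}\Bigl(\sin\bigl(\tfrac rh-\tfrac{\nu\pi}2+\tfrac\pi4+\delta_\nu\bigr)+o(1)\Bigr),
\qquad r\to\infty .
\]
Then $S(h)Y_l=e^{2i\delta_\nu}Y_l$, so
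$\|S(h)-I\|=2\sup_\nu|\sin\delta_\nu|$. If $V$ depends on a parameter $t$,
integrating the derivative of the Wronskian of $w$ and $\partial_tw$ gives
\begin{equation}\label{eq:dphase}
\partial_t\delta_\nu=\frac1h\int_\R(\partial_tq)\,w^2\,ds .
\end{equation}

Let $\mathcal V$ be the set of smooth radial potentials, supported in the
closed unit ball, with $|V|+|x\cdot\nabla V|<1/8$. It is open in a
Fr\'echet space, so it is a Baire space. Its elements satisfy
\eqref{eq:virial}, and
\[
\tfrac34r^2\le q\le\tfrac54r^2,\qquad \tfrac32r^2\le q'\le\tfrac52r^2 .
\]
For $\beta>0$ define
\[
\mathcal E_\nu(\beta)=\int_{\{q\le\beta^2\}}q'w^2\,ds .
\]

\begin{lemma}\label{lem:mass}
Let $\varsigma=h^{1/10}$. Uniformly in $\nu$, in $0<\beta\le2$, and in $V$
in a $C^2$-bounded subset of $\mathcal V$,
\[
\mathcal E_\nu(\beta)=
\begin{cases}
(1+o(1))\sqrt{\beta^2-b^2}&\text{if }\beta\ge b+\varsigma,\\
O(h^\infty)&\text{if }\beta\le b-\varsigma .
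\end{cases}
\]
\end{lemma}

\begin{proof}
Put $Q=q-b^2$ and $E=h^2w'^2+Qw^2$. Then $E'=q'w^2$ and $E(-\infty)=0$. So
$\mathcal E_\nu(\beta)$ is the value of $E$ at the point where $q=\beta^2$.

Where $Q>0$, set $P=E/\sqrt Q$ and $\omega=q'/(2Q^{3/2})$. A direct
computation gives
\[
(P+h^2\omega ww')'=h^2\omega'ww',\qquad |hww'|\le P/2,\qquad P(+\infty)=1 .
\]
For $b\le2$, we have $\sup|\omega|+\int|\omega'|\le C\varsigma^{-5}$ on
$\{Q\ge\varsigma^2\}$. Gronwall's lemma yields $P=1+O(h\varsigma^{-5})$
there, which proves the first case.

On $\{Q\ge b^2+1\}$, the quantity $\sup|\omega|+\int|\omega'|$ is bounded
uniformly in $b$. The same argument and the monotonicity of $E$ give
$\mathcal E_\nu(b)\le C(1+b)$ for all $b>0$.

Now let $\beta\le b-\varsigma$. On $\{q<b^2\}$, both $w$ and $w'$ are
positive, and $E\ge0$ implies $hw'\ge\sqrt{b^2-q}\,w$. Let $s_0<s_1$ be the
points where $\sqrt q=\beta$ and $\sqrt q=\beta+\varsigma/2$. Then
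$s_1-s_0\ge c\varsigma$, and $b^2-q\ge b\varsigma/2$ for $s\le s_1$. Hence
\[
\mathcal E_\nu(\beta)\le\beta^2w(s_0)^2
\le4e^{-c\varsigma^{3/2}\sqrt b/h}\,w(s_1)^2,
\qquad
\frac{b\varsigma}2\,w(s_1)^2\le\mathcal E_\nu(b)\le C(1+b).
\]
Since $b\ge\varsigma$, the second case follows.
\end{proof}

\subsection{Opening a spectral gap}

Suppose that condition (a) of Theorem~\ref{thm:threshold} fails. There is
then a sequence $h_j\to0$ with $m(h_j)<h_j^{2-1/j}$. For $h$ in this
sequence, set
\[
\Lambda=\log(1/h)+\sqrt{2m(h)}/h,\qquad J=\lceil2000\Lambda\rceil .
\]
Thus $J\to\infty$, while $J=O(h^{-\eps})$ for every $\eps>0$.

\begin{proposition}\label{prop:open}
Let $V^0\in\mathcal V$ be supported in the open unit ball. For all small $h$
in the sequence, there is $V_h\in\mathcal V$ whose scattering matrix
satisfies $\|S(h)-I\|<2-m(h)$, and $V_h\to V^0$ in $C^\infty$.
\end{proposition}

\begin{proof}
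It suffices to place all phase shifts at distance at least $\Lambda h$ from
$\frac\pi2+\pi\mathbb Z$. Indeed, we then have
\[
\|S(h)-I\|\le2\cos(\Lambda h)\le2-(\Lambda h)^2/2<2-m(h).
\]

\step{Step 1: A triangular family of perturbations.}
Divide the values of $\nu$ into the blocks
\[
I_k=\{\nu:\ (k-1)/J\le h\nu<k/J\},\qquad k\ge1 .
\]
Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta=1$ on $(-\infty,1/3]$ and
$\zeta=0$ on $[2/3,\infty)$. Let $q_0$ correspond to $V^0$. For
$\tau=(\tau_1,\dots,\tau_{J-1})\in[0,1]^{J-1}$, define
\[
V^\tau=V^0-\frac{hJ}6\sum_{k=1}^{J-1}\frac{\tau_k}{\sqrt k}\,\zeta_k,
\qquad \zeta_k=\zeta(J\sqrt{q_0}-k).
\]
The $\zeta_k$ are smooth radial functions supported in the unit ball, and
$\|V^\tau-V^0\|_{C^i}=O(hJ^{i+2})\to0$ for every $i$. In particular
$V^\tau\in\mathcal V$ for small $h$, and its function $q$ satisfies
$\sqrt q-\sqrt{q_0}=o(1/J)$. Therefore
\[
\frac25\,\mathcal E_\nu\Bigl(\frac{k+1/4}J\Bigr)
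\le\int r^2\zeta_kw^2\,ds
\le\frac23\,\mathcal E_\nu\Bigl(\frac{k+3/4}J\Bigr).
\]

We apply Lemma~\ref{lem:mass}, noting that $1/(4J)\ge\varsigma$. For
$\nu\in I_k$,
\[
\mathcal E_\nu\Bigl(\frac{k+1/4}J\Bigr)\ge(1+o(1))\frac{\sqrt k}{2J}.
\]
For $\nu\in I_k\cup I_{k+1}$,
\[
\mathcal E_\nu\Bigl(\frac{k+3/4}J\Bigr)
\le\mathcal E_\nu\Bigl(\frac{k+2}J\Bigr)\le(1+o(1))\frac{3\sqrt k}J .
\]
By \eqref{eq:dphase},
$\partial_{\tau_k}\delta_\nu=\frac J{3\sqrt k}\int r^2\zeta_kw^2\,ds$. So,
uniformly in $\tau$, $k$ and $\nu$,
\begin{equation}\label{eq:triangular}
\begin{aligned}
\tfrac1{20}\le\partial_{\tau_k}\delta_\nu&\le1&&\text{for }\nu\in I_k,\\
0\le\partial_{\tau_k}\delta_\nu&\le1&&\text{for }\nu\in I_{k+1},\\
\partial_{\tau_k}\delta_\nu&=O(h^\infty)&&\text{for }\nu\in I_i,\ i\ge k+2 .
\end{aligned}
\end{equation}

Consider first $h\nu\ge1-1/J$. Applying \eqref{eq:dphase} and
Lemma~\ref{lem:mass} to the path $tV^0$, $0\le t\le1$, we see that
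$\delta_\nu=O(h^\infty)$ modulo $\pi$ at $\tau=0$. By
\eqref{eq:triangular}, $\delta_\nu$ stays within $1+o(1)$ of $\pi\mathbb Z$
for every $\tau$. Since $1<\pi/2$, the blocks $I_k$ with $k\ge J$ always
satisfy our requirement.

\step{Step 2: Choice of the parameters.}
We use an elementary selection argument, in the spirit of the Lov\'asz
local lemma. Add a dummy parameter $\tau_0\in[0,1]$, on which nothing
depends. For $1\le k\le J$, let $X_k$ be the set of
$(\tau_{k-1},\dots,\tau_{J-1})$ such that, when the parameters of lower
index are set to $0$, some $\delta_\nu$ with $\nu\in I_k$ lies within
$2\Lambda h$ of $\frac\pi2+\pi\mathbb Z$. By Step~1, $X_J$ is empty.

Let $k<J$. The block $I_k$ has at most $2/(hJ)$ elements. By the first line
of \eqref{eq:triangular}, each of them excludes a set of values of $\tau_k$
of measure at most $80\Lambda h$. So every section of $X_k$ in the variable
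$\tau_k$ has measure at most $160\Lambda/J\le1/12$.

We choose $\tau_{J-1},\tau_{J-2},\dots,\tau_0$ in this order. When choosing
$\tau_k$, we require that
\begin{enumerate}[(1)]
\item $(\tau_k,\dots,\tau_{J-1})\notin X_{k+1}$;
\item if $k\ge1$, the set of $\tau_{k-1}$ with
$(\tau_{k-1},\tau_k,\dots,\tau_{J-1})\in X_k$ has measure at most $1/3$.
\end{enumerate}
Condition (1) excludes a set of measure at most $1/3$, by (2) at the
preceding stage, or because $X_J$ is empty. Condition (2) excludes a set of
measure at most $1/4$, by Fubini's theorem and Markov's inequality. So the
choice is always possible.

By the last line of \eqref{eq:triangular}, the parameters of index at most
$k-2$ change the phase shifts of $I_k$ by $O(h^\infty)$. Hence
$V_h=V^\tau$ has the required property.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:threshold}]
For fixed $h$, the scattering matrix depends continuously on
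$V\in\mathcal V$ in operator norm. Thus the sets
\[
\mathcal O_i=\{V\in\mathcal V:\ \|S(h_j)-I\|<2-m(h_j)\text{ for some }j\ge i\}
\]
are open. By dilation, the potentials supported in the open unit ball are
dense in $\mathcal V$. So each $\mathcal O_i$ is dense, by
Proposition~\ref{prop:open}. By Baire's theorem, $\bigcap_i\mathcal O_i$ is
dense, and it contains nonzero potentials arbitrarily close to $0$. Any of
them, taken as $V_2$ with $V_1=0$, contradicts (b).
\end{proof}

\section{Two obstructions to uniqueness}\label{sec:examples}

\subsection{Trapping}

The example below is a semiclassical version of the classical
non-uniqueness caused by low velocity layers \cite{GM}, or by sliding a bump
along a flat cylinder \cite{CK}.

\begin{proof}[Proof of Theorem~\ref{thm:examples}\textup{(a)}]
Take $\lambda=1/2$, and keep the notation of Section~\ref{sec:radial}. Let
$q_0$ be smooth and positive, with $q_0=e^{2s}$ for large $|s|$, $q_0=9$ on
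$[0,3]$, and $q_0=1$ on $[4,5]$. Take a nonzero $G\ge0$ in
$C_c^\infty((0,1))$, and set $q_j(s)=q_0(s)+G(s-j)$ for $j=1,2$. This
defines distinct potentials $V_j\in C_c^\infty(\R^n)$ with $\sup V_j<1/2$.
They have circular trajectories where $q_j'=0$.

Let $h$ belong to the sets $\mathcal T_{n+3}$ of Lemma~\ref{lem:tame} for
both potentials. Their intersection has density one at $0$. By tameness, the
normalized regular solutions $w_1,w_2$ are polynomially bounded in
$L^2([0,5])$, uniformly in $\nu$. Their Wronskian for $s\ge3$ is
\[
w_1w_2'-w_1'w_2=h^{-1}\sin(\delta_{1,\nu}-\delta_{2,\nu})
=h^{-2}\int_0^3(q_1-q_2)w_1w_2\,ds .
\]
We must show that it is $O(h^\infty)$, uniformly in $\nu$.

Let $b\le2$. Then $q_j-b^2\ge5$ on $[0,3]$. The WKB expansion shows that the
transfer matrix across the bump, in the basis $e^{\pm is\sqrt{9-b^2}/h}$, is
diagonal up to $O(h^\infty)$. Translating the bump conjugates this matrix by
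a diagonal unitary matrix. So the two transfer matrices across $[0,3]$ agree
up to $O(h^\infty)$. Since $w_1$ and $w_2$ are proportional for $s\le0$, the
claim follows.

Let $b\ge2$. Then $b^2-q_j\ge3$ on $[4,5]$, so $w_j$ and $w_j'$ are
$O(h^\infty)$ in $L^2$ near $s=9/2$. Cutting off the corresponding solution
on $\R^n$ there gives a function $u$, in the domain of $H_D$, with
$(H_D-\lambda)u=O(h^\infty)$. As $h\in\mathcal T_{n+3}$, we get
$u=O(h^\infty)$. Hence $w_j=O(h^\infty)$ in $L^2([0,3])$, and the claim
follows again.
\end{proof}

\subsection{Short-range potentials in the plane}\label{sec:conformal}

Here we use the conformal invariance of the planar Laplacian. A map which is
holomorphic in the allowed region and asymptotic to the identity need not be
the identity, since its singularities can be hidden in the forbidden region.

\begin{proof}[Proof of Theorem~\ref{thm:examples}\textup{(b)}]
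Identify $\R^2$ with $\mathbb C$. Let $V_1\in C_c^\infty$ be radial and
non-increasing, with $V_1>\lambda$ for $|z|\le2$, and with $\lambda$ a regular
value. Let $\zeta$ be smooth, with $\zeta=0$ near $0$ and $\zeta=1$ for
$|z|\ge1$. For small $\alpha>0$, the map
$\psi(z)=z+\alpha\zeta(z)z^{-k}$ is a diffeomorphism of the plane. Define
$V_2$ by
\[
\lambda-V_2=(\lambda-V_1\circ\psi)\det D\psi .
\]
For large $|z|$ we have $V_2=\lambda(1-|1-\alpha kz^{-k-1}|^2)$. So $V_2$ has
the stated decay, and its support is not compact. For small $\alpha$, the
function $2(\lambda-V_j)-x\cdot\nabla V_j$ has a positive lower bound on
$\{V_j\le\lambda\}$, for $j=1,2$. Hence $\lambda$ is non-trapping for both
potentials.

Let $\|\phi\|=1$, $u_j=(F_j^-)^*\phi$, $v=u_1\circ\psi$ and
$g=(H_2-\lambda)v$. Since $\psi$ is holomorphic for $|z|>1$, the function $g$
is supported in $|z|\le1$. By \eqref{eq:RT} and Agmon's estimate, $u_1$ is
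$O(h^\infty)$ in $H^2(|z|<3/2)$. Therefore $\|g\|=O(h^\infty)$.

For fixed $h$, all derivatives of $u_1$ are bounded. So $e=v-u_1$ and its
derivatives are $O(|z|^{-k})$, and they belong to $\langle z\rangle^{-s}L^2$
for $1/2<s<1$. It follows that $F_0(H_0-\lambda)e=0$ and
$R_0^+(H_0-\lambda)e=e$. Now
\[
(H_0-\lambda)e=g-V_2v+V_1u_1 .
\]
With \eqref{eq:LS}, the second identity gives
$v=F_0^*\phi+R_0^+(g-V_2v)$, that is, $v=u_2+R_2^+g$. The first identity then
reads $F_0V_1u_1-F_0V_2u_2=-F_2^+g$. Using \eqref{eq:LS} once more, we obtain
\[
(S_1-S_2)\phi=2\pi i\,F_2^+g .
\]
By \eqref{eq:RT}, this is $O(h^\infty)$, uniformly in $\phi$.
\end{proof}

\end{document}
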